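\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\cut}{{\rm cut}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Hh}{{\rm H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Chromatic Number and Minimum Cut Without Density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The tree graph $\T_{G,t}$ is the disjointness graph of the edge sets of the $t$-vertex trees in a graph $G$. Alishahi and Hajiabolhassan proved that $\chi(\T_{G,n-r})$ is the $(r+1)^{th}$ cut number of $G$ when $G$ is a large $n$-vertex graph of minimum degree at least $\delta n$, with $\delta>5/6$ fixed, and $r=o(n)$. We show that density is not needed. The equality holds for every $7$-edge-connected graph and every $r<n/3$, and for every $5$-edge-connected graph and every $r<n/11$. The bound $n/3$ is best possible for any fixed edge-connectivity, and $5$ cannot be replaced by $4$. For spanning trees we find the chromatic number for every connected graph, as a special case of a formula for the Kneser graph of an arbitrary matroid. The proofs bound the homology of a deleted join by the homology of links.
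\end{abstract}

\section{Introduction}
For a family $\F$ of nonempty sets, the {\it Kneser graph} $\KG(\F)$ has vertex set $\F$, and its edges are the disjoint pairs. Lov\'asz~\cite{Lov} proved that if $\F$ consists of the $k$-subsets of an $n$-set, where $n\geq 2k$, then $\chi(\KG(\F))=n-2k+2$. Alishahi and Hajiabolhassan~\cite{AH} studied the case where $\F$ consists of the edge sets of the $t$-vertex trees in a graph $G$. The resulting graph is the {\it tree graph} $\T_{G,t}$.

Graphs in this paper are simple, and multigraphs have no loops. For a vertex set $X$, let $\partial(X)$ be the number of edges with exactly one end in $X$. The {\it $s^{th}$ cut number} of an $n$-vertex graph $G$ is
$$\cut_s(G)=\min\{\partial(X):\ s\leq |X|\leq n-s\}.$$
In particular, $\cut_1(G)$ is the edge-connectivity $\lambda(G)$. A tree with $n-r$ vertices fits in neither side of a cut counted by $\cut_{r+1}(G)$. Coloring each tree by one of its edges in a smallest such cut gives
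\begin{equation}\label{upper}
\chi(\T_{G,n-r})\leq \cut_{r+1}(G).
\end{equation}
By~\cite{AH}, equality holds if $\delta>5/6$ is fixed, $G$ has minimum degree at least $\delta n$, $r=o(n)$, and $n$ is large. Our main result replaces these assumptions by constant edge-connectivity and a linear range of $r$.

\begin{thm}\label{first}
Let $G$ be a graph with $n$ vertices and let $r\geq 0$ be an integer. Then
$$\chi(\T_{G,n-r})=\cut_{r+1}(G)$$
in each of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $\lambda(G)\geq 7$ and $r<n/3$;
\item[{\rm (ii)}] $\lambda(G)\geq 6$ and $r<n/7$;
\item[{\rm (iii)}] $\lambda(G)\geq 5$ and $r<n/11$;
\item[{\rm (iv)}] $\lambda(G)\geq 4$ and $r\leq 1$.
\end{enumerate}
\end{thm}

The equality can fail at $r=n/3$ for every fixed edge-connectivity, and it can fail for $4$-edge-connected graphs for every $r\geq 2$ (Proposition~\ref{sharp}). Thus (i) has the optimal range, and (iii) has the optimal connectivity for the range $r=o(n)$ of~\cite{AH}. We do not know whether $7$ can be lowered to $6$ or $5$ in (i).

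For $r=0$ we can dispense with all hypotheses. Given a partition $\PP$ of $V(G)$, let $e(\PP)$ count the edges that join different parts. For every connected graph $G$ with $n\geq2$ vertices,
\begin{equation}\label{spanning}
\chi(\T_{G,n})=\max\Bigl\{1,\ \min_{\PP}\bigl(e(\PP)-2|\PP|+4\bigr)\Bigr\},
\end{equation}
where $\PP$ ranges over the partitions into at least two connected parts. This is the graphic case of Theorem~\ref{matroid}. We also strengthen the more technical form of the theorem of~\cite{AH}, in which the trees must meet every member of a decomposition of $G$ (Theorem~\ref{general}).

\section{Motivation and Background}
Let $\G=\{G_1,\ldots,G_k\}$ be a {\it decomposition} of $G$, that is, a family of subgraphs whose edge sets partition $E(G)$, and put $g_i=|E(G_i)|$. Following~\cite{AH}, a {\it $\G$-tree} is a tree in $G$ that has an edge in every $G_i$, and $\KG(G,\G,\T_t)$ is the subgraph of $\T_{G,t}$ induced by the $\G$-trees. Let $\cut_{r+1}(G,\G)$ be the least size of an edge set that meets all $\G$-trees with $n-r$ vertices. The full result of~\cite{AH} reads as follows; we know of no later improvement.

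\begin{alphthm}[\cite{AH}]\label{old}
Fix $\delta>5/6$, let $k=o(\sqrt n)$ and $r=o(n)$, and let $n$ be large. Let $\G$ be a decomposition of an $n$-vertex graph $G$ with $1\leq g_1\leq\cdots\leq g_k$. Suppose that $k\leq 2$ or $g_1+g_2+g_3\geq 3\binom{2k-3}{2}+4$, and that $G_k$ is spanning and has minimum degree at least $\delta n$. Then $\chi(\KG(G,\G,\T_{n-r}))=\cut_{r+1}(G,\G)$.
\end{alphthm}

Its proof bounds an alternating Tur\'an number. This requires a carefully chosen ordering of $E(G)$, and density supplies the packings from which the ordering is built. Our proof uses no ordering of the edges.

Packing theorems give a reason to expect a result for sparse graphs. The graph $\T_{G,n}$ has an edge exactly when $G$ has two edge-disjoint spanning trees. By the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tut}, this happens exactly when $e(\PP)\geq 2(|\PP|-1)$ for all $\PP$. Edmonds~\cite{Edm} extended this criterion to matroids.

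The Kneser graph $\KG(M)$ of the bases of a matroid $M$ was studied by L\'opez-Campos, Meunier and Ram\'irez Alfons\'in~\cite{LMR} in connection with Borsuk's problem. They bound $\chi(\KG(M))$ from above by the size of a cocircuit and by Kneser's coloring, and they observe that neither bound is tight in general. They also compute it for the Fano, non-Pappus and Catalan matroids. Theorem~\ref{matroid} gives the value for all matroids. It contains Lov\'asz's theorem and the case of two bases in Edmonds' theorem.

Section~\ref{links} develops the topological lower bound and applies it to matroids. Section~\ref{trees} treats tree graphs and ends with the examples.

\section{Homology of Links}\label{links}
Let $E$ be a finite set. A family $\A$ of subsets of $E$ is {\it convex} if $A\subseteq B\subseteq C$ and $A,C\in\A$ imply $B\in\A$. For such a family, let $C(\A)$ be the chain complex over $\mathbb F_2$ with basis $\A$, graded by cardinality, in which the boundary of $A$ is the sum of those sets $A-e$ that lie in $\A$. Denote its homology by $\Hh_j(\A)$, and put
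$$h(\A)=\max\{j:\ \Hh_j(\A)\neq 0\},$$
with $h(\A)=-\infty$ if all the homology vanishes. A {\it complex} is a nonempty family $\Delta$ closed under taking subsets. Note the grading: $\Hh_j(\Delta)$ is the reduced simplicial homology in dimension $j-1$. The {\it link} of $F\in\Delta$ is $\Delta/F=\{A\subseteq E\setminus F:\ A\cup F\in\Delta\}$.

We use two standard facts. If $\A$ is closed under both adding and deleting some fixed element, then it is a cone and $h(\A)=-\infty$. If $\B\subseteq\A$ is downward closed within $\A$, there is an exact sequence
\begin{equation}\label{les}
\cdots\to \Hh_{j+1}(\A\setminus\B)\to \Hh_j(\B)\to \Hh_j(\A)\to \Hh_j(\A\setminus\B)\to \Hh_{j-1}(\B)\to\cdots.
\end{equation}

The next lemma is our lower bound. The second half of its proof is Sarkaria's deleted join argument~\cite{Sar} (see also~\cite{MZ}), combined with a well-known homological form of the Borsuk--Ulam theorem.

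\begin{lem}\label{criterion}
Let $|E|\geq 2$, let $\F$ be a family of nonempty subsets of $E$, and let $\Delta$ be the complex of the subsets of $E$ that contain no member of $\F$. If $c$ is an integer such that
\begin{equation}\label{cond}
|E\setminus F|\geq c+2h(\Delta/F)
\end{equation}
for every $F\in\Delta$, then $\chi(\KG(\F))\geq c$.
\end{lem}
\begin{proof}
Put $m=|E|$ and $N=m-c$. Let $Z$ be the deleted join of $\Delta$. This is the complex, on two copies of $E$, whose faces are the ordered pairs $(A,B)$ of disjoint members of $\Delta$. We first show that $h(Z)\leq N$.

For $F\in\Delta$, let $\Delta_F=\{A\in\Delta: F\subseteq A\}$. Then $C(\Delta_F)$ is $C(\Delta/F)$ with degrees raised by $|F|$. Define
$$D^q=\bigoplus_{F\in\Delta,\ |F|=q}C(\Delta_F)\otimes C(\Delta_F).$$
By the K\"unneth formula and (\ref{cond}), the homology of $D^q$ vanishes in degrees above $2q+(m-q-c)=N+q$.

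A basis of $D^q$ consists of the triples $(A,B,F)$ with $A,B\in\Delta$, $F\subseteq A\cap B$ and $|F|=q$. Map such a triple to the sum of the triples $(A,B,F+e)$ with $e\in(A\cap B)\setminus F$. This is a chain map $D^q\to D^{q+1}$, since it is a sum of quotient maps. For fixed $(A,B)$, these maps form the augmented cochain complex of the simplex $A\cap B$, which is exact unless $A\cap B=\varnothing$. Hence
$$0\to C(Z)\to D^0\to D^1\to\cdots\to D^m\to 0$$
is exact. Let $Z^q$ be the kernel of $D^q\to D^{q+1}$. The sequences
$\Hh_{d+1}(Z^{q+1})\to \Hh_d(Z^q)\to \Hh_d(D^q)$
are exact, so downward induction on $q$ gives $\Hh_d(Z^q)=0$ for $d>N+q$. For $q=0$ this says that $h(Z)\leq N$.

Now take a proper coloring of $\KG(\F)$ with colors $1,\ldots,\chi$. The pairs $(A,B)\neq(\varnothing,\varnothing)$ of disjoint subsets of $E$ are the faces of the boundary $S^{m-1}$ of a cross-polytope. If $(A,B)\in Z$, send it to the corresponding vertex of the barycentric subdivision of $Z$. Otherwise, let $i$ be the largest color of a member of $\F$ contained in $A$ or in $B$. As the coloring is proper, color $i$ occurs in only one of $A$ and $B$; send $(A,B)$ to $+i$ or $-i$ accordingly. For the same reason, two comparable pairs are never sent to $+i$ and $-i$. We obtain a $\mathbb Z_2$-map from $S^{m-1}$ to the join $Y=Z*S^{\chi-1}$. The action on $Y$ is free, and the reduced homology of $Y$ vanishes in all dimensions at least $N+\chi$.

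Let $w\in \Hh^1(Y/\mathbb Z_2;\mathbb F_2)$ be the class of the double cover. Then $w^{m-1}\neq0$, because it pulls back to the top class of $\mathbb{RP}^{m-1}$. Let $d\geq m-1\geq 1$ be largest with $w^d\neq0$. By the Gysin sequence, $w^d$ is the transfer of a $d$-dimensional class of $Y$. Thus $Y$ has nonzero homology in dimension $d$, and $m-1\leq d<N+\chi$. This gives $\chi\geq c$.
\end{proof}

Call $e\in E\setminus F$ {\it essential} for $F\in\Delta$ if there is $A\in\Delta$ with $F\subseteq A$ and $A+e\notin\Delta$.

\begin{lem}\label{chain}
If $\Hh_j(\Delta/F)\neq0$, then $\Delta$ contains a chain $F=F_0\subset F_1\subset\cdots\subset F_j$ in which each $F_i$ arises from $F_{i-1}$ by adding one element that is essential for $F_{i-1}$.
\end{lem}
\begin{proof}
We use induction on $j$, assuming only that the restriction $L$ of $\Delta/F$ to some set $W\subseteq E\setminus F$ has $\Hh_j(L)\neq0$. The case $j=0$ is trivial. For $j\geq1$, take $W$ minimal and choose $e\in W$. Since $L$ is not a cone, $e$ is essential for $F$. By minimality and (\ref{les}), the members of $L$ that contain $e$ form a family with $\Hh_j\neq0$. Hence $F+e\in\Delta$, and the restriction of $\Delta/(F+e)$ to $W-e$ has $\Hh_{j-1}\neq0$. The induction hypothesis now applies.
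\end{proof}

\begin{thm}\label{matroid}
Let $M$ be a matroid of rank $\rho\geq1$ on $E$. Then
$$\chi(\KG(M))=\max\Bigl\{1,\ \min_F\bigl(|E\setminus F|-2(\rho-\rk F)+2\bigr)\Bigr\},$$
where $F$ ranges over the flats other than $E$.
\end{thm}
\begin{proof}
Fix such a flat $F$, put $s=\rho-\rk F$, and number the elements of $E\setminus F$ as $1,\ldots,u$. Every basis contains at least $s$ of them. Color a basis by the smaller of its first element in $E\setminus F$ and $\max\{1,u-2s+2\}$. The bases of the last color have $s$ elements among the last $2s-1$, so the coloring is proper. This proves the upper bound.

Let $c$ be the minimum in the statement. We may assume that $c\geq2$, so that $|E|\geq2$. Let $\Delta$ be the complex of nonspanning sets. An element that is essential for a set lies outside its closure. Lemma~\ref{chain} therefore gives $h(\Delta/F)\leq\rho-1-\rk F$ for every $F\in\Delta$. Applying the definition of $c$ to the closure of $F$ yields (\ref{cond}), and Lemma~\ref{criterion} gives $\chi(\KG(M))\geq c$.
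\end{proof}

In the cycle matroid of a connected graph, the flats correspond to the partitions $\PP$ into connected parts, and $\rho-\rk F=|\PP|-1$. This proves (\ref{spanning}).

\section{Tree Graphs}\label{trees}
In this section we prove Theorem~\ref{first} and the following version for decompositions.

\begin{thm}\label{general}
Let $G$ be a graph with $n$ vertices, let $0\leq r<n/3$ and $k\geq2$, and let $\G=\{G_1,\ldots,G_k\}$ be a decomposition of $G$ such that
\begin{itemize}
\item $1\leq g_1\leq\cdots\leq g_k$ and $g_k\geq 2g_1$,
\item $k=2$ or $g_1+g_2+g_3\geq3\binom{2k-3}{2}+4$,
\item $G_k$ is spanning and $\lambda(G_k)\geq r+20k^2$.
\end{itemize}
Then $\chi(\KG(G,\G,\T_{n-r}))=\cut_{r+1}(G,\G)=\min\{g_1,\cut_{r+1}(G)\}$.
\end{thm}

The edge-connectivity of a graph of minimum degree at least $\lfloor n/2\rfloor$ equals its minimum degree~\cite{Cha}. So under the hypotheses of Theorem~\ref{old} we have $\lambda(G_k)>5n/6$, and also $g_k>5g_1$ if $k\geq2$. Hence Theorems~\ref{first} and~\ref{general} together contain Theorem~\ref{old}.

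Throughout, $G=(V,E)$ has $n$ vertices and $0\leq r<n/3$. The {\it components} of an edge set $A$ are those of the graph $(V,A)$. We call $A$ {\it heavy} if it has a component with at least $n-r$ vertices; such a component is unique. The sets that are not heavy form a complex $\Delta_0$, and they are exactly the sets that contain no tree with $n-r$ vertices.

For a partition $\PP$ of $V$, let $G/\PP$ be the multigraph obtained by shrinking each part to a vertex and deleting loops. The {\it weight} of a set of its vertices is the number of vertices of $G$ that it represents. If $|\PP|\geq 2$, every degree in $G/\PP$ is at least $\lambda(G)$.

Unlike spanning trees, trees with $n-r$ vertices are not the bases of a matroid. To bound the links of $\Delta_0$ we sort edge sets by a single component.

\begin{lem}\label{component}
Let $\Gamma$ be a multigraph and $\varnothing\neq X\subseteq V(\Gamma)$. Let $\A_X$ be the convex family of edge sets of $\Gamma$ that have a component with vertex set $X$. Then $h(\A_X)\leq|X|-1$.
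\end{lem}
\begin{proof}
If $\Gamma-X$ has an edge, then $\A_X$ is a cone. Otherwise $\A_X$ consists of the connected spanning edge sets of $\Gamma[X]$. The claim is clear if $\Gamma[X]$ has no edges, so suppose that it has one. The disconnected edge sets of $\Gamma[X]$ form a complex in which every essential edge joins two components. By Lemma~\ref{chain}, this complex has $h\leq|X|-2$. The family of all edge sets of $\Gamma[X]$ is a cone, so (\ref{les}) gives the claim.
\end{proof}

The next two lemmas provide small balanced cuts.

\begin{lem}\label{greedy}
Let $\Gamma$ be a multigraph with $p$ vertices, $m$ edges and minimum degree at least $7$. Its vertices can be ordered so that every initial segment $Q$ satisfies $\partial(Q)\leq m-2p+4$.
\end{lem}
\begin{proof}
Write each degree as $d(v)=7+2b(v)+\eps(v)$, where $b(v)\geq0$ is an integer and $\eps(v)\in\{0,1\}$. Put $b=\sum_v b(v)$ and $\eps=\sum_v\eps(v)$. Then
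$$m-2p=\tfrac32p+b+\tfrac12\eps.$$
Start with $Q_0=\varnothing$, and let $Q_i=Q_{i-1}+v_i$, where $v_i\notin Q_{i-1}$ minimizes $\partial(Q_i)$. Define
$$\delta_i=\partial(Q_i)-\partial(Q_{i-1}),\qquad y_i=\partial(Q_i)-b,\qquad \rho_i=p-i,\qquad \eps_i=\sum_{v\in Q_i}\eps(v).$$
The number $\delta_i'=\delta_i-\eps(v_i)$ is the largest odd integer not exceeding $\delta_i$. It is also the increase of $y_i-\eps_i$ at step $i$.

Fix $1\leq i<p$. For $v\notin Q_{i-1}$, let $a(v)$ count the edges from $v$ to $Q_{i-1}$. The choice of $v_i$ gives $d(v)-2a(v)\geq\delta_i$, so by parity $a(v)\leq\frac12(7-\delta_i')+b(v)$. Summing over these $\rho_i+1$ vertices gives $y_{i-1}\leq\frac12(7-\delta_i')(\rho_i+1)$. Adding $\delta_i=\delta_i'+\eps(v_i)$ and using $\rho_i\geq1$, we get
\begin{equation}\label{odd}
y_i\leq\tfrac12(7-j)(\rho_i-1)+7+\eps(v_i)\qquad\mbox{for every odd } j\leq\delta_i.
\end{equation}
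Moreover,
\begin{equation}\label{even}
y_i\leq2\rho_i+6+\eps-\eps_i\qquad\mbox{if }\delta_i\geq2.
\end{equation}
For $\delta_i\geq3$ this follows from (\ref{odd}). For $\delta_i=2$ it follows by summing $a(v)\leq2+b(v)+\eps(v)$.

Let $T$ be the first index at which $\partial(Q_i)$ is largest. Then $1\leq T<p$ and $\delta_T\geq1$. For $j\in\{7,5,2\}$, let $t_j$ be the last index $i\leq T$ with $\delta_i\geq j$. These indices exist because $\delta_1\geq7$, and $t_7\leq t_5\leq t_2\leq T$.

At $i=t_7$, inequality (\ref{odd}) gives $y_i+5\rho_i-\eps_i\leq5p+2$. The left side does not increase at the later steps up to $T$, since there $\delta_i'\leq5$. At $i=t_5$, inequality (\ref{odd}) also gives $y_i-\rho_i-\eps_i\leq6$, so
$$y_i+3\rho_i-\eps_i\leq\tfrac23(5p+2)+\tfrac13\cdot6=\tfrac{10}3(p+1).$$
Again the left side does not increase at the later steps up to $T$. At $i=t_2$ we combine this with (\ref{even}):
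$$y_i+\rho_i=\tfrac35(y_i+3\rho_i)+\tfrac25(y_i-2\rho_i)\leq2p+\tfrac{22}5+\tfrac35\eps.$$
The remaining steps up to $T$ have $\delta_i\leq1$, so this bound still holds at $i=T$. Finally, (\ref{odd}) gives $y_T-3\rho_T\leq5$, and hence
$$y_T=\tfrac34(y_T+\rho_T)+\tfrac14(y_T-3\rho_T)\leq\tfrac32p+\tfrac9{20}\eps+\tfrac{91}{20}.$$
Thus $\partial(Q_T)=y_T+b<m-2p+5$.
\end{proof}

\begin{lem}\label{balanced}
In each case of Theorem~\ref{first}, every partition $\PP$ of $V$ into parts of size at most $r$ satisfies $\cut_{r+1}(G)\leq e(\PP)-2|\PP|+6$.
\end{lem}
\begin{proof}
Let $\Gamma=G/\PP$, $p=|\PP|$ and $m=e(\PP)$. A vertex set $X$ of $\Gamma$ with weight in $[r+1,2r]$ has a complement of weight at least $n-2r>r$, so $\cut_{r+1}(G)\leq\partial(X)$. It suffices to find such a set with $\partial(X)\leq m-2p+6$.

In case (i), take the first initial segment in Lemma~\ref{greedy} whose weight exceeds $r$.

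In cases (ii) and (iii), put $s=6$ and $s=10$, respectively. Then $n>(s+1)r$, and every degree $d$ of $\Gamma$ satisfies $d/s\leq d/2-2$. List the vertices as $u_0,\ldots,u_{p-1}$ with degrees $d_0\geq\cdots\geq d_{p-1}$, and let $U_i=\{u_i,u_{i+s},u_{i+2s},\ldots\}$ for $1\leq i\leq s$. These sets have total weight at least $n-r>sr$, so some $U_i$ has weight greater than $r$. Let $X$ be a minimal subset of $U_i$ with this property. Each $d_l$ with $l>s$ is at most the average of $d_{l-s+1},\ldots,d_l$. Therefore
$$\partial(X)\leq\sum_{u_l\in U_i}d_l\leq d_1+\frac1s\sum_{l\geq2}d_l\leq\frac{d_0+d_1}2+\sum_{l\geq2}\Bigl(\frac{d_l}2-2\Bigr)=m-2p+4.$$

In case (iv), the partition exists only if $r=1$, and then $\Gamma=G$. Let $u$ be a vertex of least degree, and let $v$ be a neighbor of $u$ of least degree. As $u$ has at least four neighbors,
$$2m-4p=\sum_{x\in V}(d(x)-4)\geq4(d(v)-4)\geq2(d(u)+d(v)-8).$$
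Hence $\partial(\{u,v\})=d(u)+d(v)-2\leq m-2p+6$.
\end{proof}

We come to the main lemma.

\begin{lem}\label{main}
Let $\lambda(G)\geq4$. Suppose that $c\leq\cut_{r+1}(G)$, and that $c\leq e(\PP)-2|\PP|+6$ for every partition $\PP$ of $V$ into parts of size at most $r$. Then $|E\setminus F|\geq c+2h(\Delta_0/F)$ for every $F\in\Delta_0$.
\end{lem}
\begin{proof}
Let $\PP$ be the partition into the components of $F$, and put $L=\Delta_0/F$. If some edge outside $F$ has both ends in one part, then $L$ is a cone and there is nothing to prove. So assume that $E\setminus F$ is the edge set of $\Gamma=G/\PP$, and put $p=|\PP|$ and $m=e(\PP)$. Then $L$ consists of the edge sets of $\Gamma$ whose components all have weight less than $n-r$. We must show that $m\geq c+2h(L)$.

For a vertex $z$ of $\Gamma$, let $L_z\supseteq L$ be the complex of edge sets in which the component of $z$ has weight less than $n-r$. It is the disjoint union of the families $\A_X$, where $z\in X$ and $X$ has weight less than $n-r$. If we list these families by increasing $|X|$, every initial union is downward closed. By (\ref{les}) and Lemma~\ref{component},
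\begin{equation}\label{rooted}
h(L_z)\leq\max\{|X|-1:\ z\in X,\ X\mbox{ has weight less than }n-r\}.
\end{equation}

\noindent{\bf Case I:} Some vertex $z$ has weight at least $r+1$.\\
Every component that avoids $z$ has weight less than $n-r$, so $L=L_z$. Let $X$ attain the maximum in (\ref{rooted}), and put $J=X-z$. Both $\{z\}$ and $X$ have weight in $[r+1,n-r-1]$, so $\partial(\{z\})\geq c$ and $\partial(X)\geq c$. An edge with both ends outside $X$ contributes nothing to
$$\partial(\{z\})+\partial(X)+\sum_{v\in J}d(v),$$
and every other edge contributes exactly $2$. As all degrees are at least $4$, we get $2c+4|J|\leq2m$. Thus $m\geq c+2|J|\geq c+2h(L)$.

\medskip
\noindent{\bf Case II:} Every vertex has weight at most $r$.\\
Choose any $z$. A set of weight less than $n-r$ omits at least two vertices, so (\ref{rooted}) gives $h(L_z)\leq p-3$. The family $L_z\setminus L$ is the disjoint union of the families $\A_X$, where $z\notin X$ and $X$ has weight at least $n-r$. Listing these by increasing $|X|$ gives $h(L_z\setminus L)\leq p-2$ in the same way. Now (\ref{les}) gives $h(L)\leq p-3$. By hypothesis, $m\geq c+2(p-3)\geq c+2h(L)$.
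\end{proof}

\noindent{\bf Completing the proof of Theorem~\ref{first}.}
By Lemma~\ref{balanced}, we may apply Lemma~\ref{main} with $c=\cut_{r+1}(G)$. Lemma~\ref{criterion} then gives $\chi(\T_{G,n-r})\geq c$, and (\ref{upper}) is the reverse inequality.\hfill$\square$

\medskip
For Theorem~\ref{general} we need the graphic case of Rado's theorem. The {\it rank} of an edge set is the size of a largest forest in it.

\begin{alphthm}[\cite{Rad}]\label{rado}
Let $A_1,\ldots,A_s$ be disjoint edge sets of a graph. Some forest consists of one edge from each $A_i$ if and only if $\rk\bigl(\bigcup_{i\in I}A_i\bigr)\geq|I|$ for every $I\subseteq\{1,\ldots,s\}$.
\end{alphthm}

\noindent{\bf Completing the proof of Theorem~\ref{general}.}
Put $c=\min\{g_1,\cut_{r+1}(G)\}$, $m=|E|$, $E_i=E(G_i)$ and $\lambda=\lambda(G_k)$. As in (\ref{upper}), we have $\chi(\KG(G,\G,\T_{n-r}))\leq\cut_{r+1}(G,\G)\leq c$. It remains to show that the chromatic number is at least $c$.

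A {\it rainbow forest} is a forest with exactly one edge from each $E_i$. Call an edge set {\it good} if it is heavy and its largest component contains a rainbow forest. Let $\Delta'$ be the complex of sets that are not good, and let $\Delta\supseteq\Delta'$ be the complex of sets that contain no $\G$-tree with $n-r$ vertices. We will use that an edge set of rank less than $s$ has at most $\binom s2$ edges, since $G$ is simple.

\medskip
\noindent{\bf Step I:} It suffices to verify (\ref{cond}) for $\Delta'$.\\
We first show that $\Delta$ and $\Delta'$ have the same members of size greater than $(m-c)/2-1$. This plays the role of Lemma~3 of~\cite{AH}.

Let $A\in\Delta$ be good, with a rainbow forest $R$ in its largest component. Choose one end of each edge of $R$, and join the first chosen vertex to the other $k-1$ by shortest paths in $A$. Let $W$ consist of the vertices of these paths and of $R$. Then $A$ induces a connected graph on $W$. If $|W|\leq n-r$, we can extend $R$ within $A$ to a tree with $n-r$ vertices, contrary to $A\in\Delta$. So $|W|>n-r$.

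In $(V,A)$, a vertex has at most three neighbors on a shortest path, and hence fewer than $4k$ neighbors in $W$. Thus $|A|\leq4kn+\binom r2$. Since $c\leq g_1\leq m/3$ and $m\geq n\lambda/2$,
$$\frac{m-c}2-1\geq\frac{n(r+20k^2)}6-1\geq4kn+\binom r2\geq|A|,$$
as required.

Now suppose that $\Hh_j(\Delta/F)\neq0$ and $|E\setminus F|<c+2j$. This homology group depends only on members of $\Delta$ of size at least $|F|+j-1>(m-c)/2-1$. So $F\in\Delta'$ and $\Hh_j(\Delta'/F)\neq0$, and (\ref{cond}) fails for $\Delta'$ as well.

\medskip
\noindent{\bf Step II:} If $F\in\Delta'$ has $p$ components, then $2h(\Delta'/F)\leq\frac52pk^2$.\\
For $A\in\Delta'$, define
$$\Phi(A)=\sum_Y\Bigl(1+\sum_{i=1}^k\max\{0,\,k-\rk(E(Y)\cap E_i)\}\Bigr),$$
where $Y$ ranges over the components of $A$. Adding an edge between two components decreases $\Phi$. Suppose that $e\in E_i$ has both ends in $Y$ and that adding it does not decrease $\Phi$. Then $E(Y)\cap E_i$ either spans $e$ or has rank at least $k$. In both cases, in any rainbow forest containing $e$, we can exchange $e$ for an edge of $E(Y)\cap E_i$. So $e$ is not essential for $A$. By Lemma~\ref{chain}, $h(\Delta'/F)\leq\Phi(F)\leq p(k^2+1)\leq\frac54pk^2$.

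\medskip
\noindent{\bf Step III:} The verification of (\ref{cond}).\\
Let $F\in\Delta'$ have $p$ components, and put $\mu=|E\setminus F|$. In each case below we assume that the earlier ones do not apply.

\medskip
\noindent{\bf Case I:} $|F\cap E_k|\leq\binom k2+\binom r2$.\\
Since $c\leq g_k/2$ and $g_k\geq n\lambda/2$,
$$\mu-c\geq\frac{n(r+20k^2)}4-\binom k2-\binom r2\geq\frac52nk^2,$$
and Step II applies. In the remaining cases, the largest component of any heavy superset of $F$ has more than $\binom k2$ edges of $E_k$. These edges have rank at least $k$.

\medskip
\noindent{\bf Case II:} Every heavy superset of $F$ is good.\\
Then $F\in\Delta_0$ and $\Delta'/F=\Delta_0/F$. As $\lambda(G)\geq7$, Lemmas~\ref{balanced} and~\ref{main} apply.

\medskip
\noindent{\bf Case III:} $p\geq2$.\\
Let $A\supseteq F$ be heavy but not good, and let $S$ be the set of vertices outside its largest component. For some $i<k$, this component has at most $\binom k2$ edges of $E_i$; otherwise a rainbow forest could be chosen greedily. Let $y$ count the edges of $G_i$ inside $S$, and let $x$ count the edges of $G_k$ between different components of $F$. Then $x\geq\lambda p/2\geq10pk^2$.

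A vertex $v\in S$ has at least $r\geq|S|$ neighbors in $G_k$, and at most $|S|-1-\deg_{G_i[S]}(v)$ of them lie in $S$. So at least $2y$ edges of $G_k$ leave $S$, and $x\geq2y$. Therefore
$$\mu\geq g_i-\binom k2-y+x\geq c-\binom k2+5pk^2\geq c+\frac52pk^2,$$
and Step II applies.

\medskip
\noindent{\bf Case IV:} $p=1$, and some $A\in\Delta'$ with $F\subseteq A$ meets every $E_i$.\\
Since $\rk(F\cap E_k)\geq k$, a superset of $F$ is good exactly when it contains a forest with one edge from each of $E_1,\ldots,E_{k-1}$. By the exchange argument of Step II, an edge that is essential for a superset of $F$ raises the rank of its intersection with some $E_i$, $i<k$, from a value below $k-1$. Hence $h(\Delta'/F)\leq(k-1)^2$.

By Theorem~\ref{rado}, there is $I\subseteq\{1,\ldots,k-1\}$ such that $A\cap\bigcup_{i\in I}E_i$ has rank less than $|I|$. As $A$ meets every $E_i$ and $G$ is simple, $|I|\geq3$, and so $k\geq4$. The hypothesis on $g_1+g_2+g_3$ gives $g_2+g_3\geq2\binom{2k-3}2+3$ and $g_3\geq k$. Consequently,
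$$\mu\geq\sum_{i\in I}g_i-\binom{|I|}2\geq g_1+g_2+g_3-3\geq c+(2k-3)(2k-4)\geq c+2(k-1)^2.$$

\medskip
\noindent{\bf Case V:} $p=1$, and a superset of $F$ is good exactly when it meets every $E_i$.\\
Suppose that $F$ misses $u\geq1$ of the sets $E_i$. Then $\mu\geq ug_1$, and Lemma~\ref{chain} gives $h(\Delta'/F)\leq u-1$. So (\ref{cond}) holds provided that $g_1\geq2$.

\medskip
If $g_1\geq2$, Lemma~\ref{criterion} now finishes the proof. If $g_1=1$, then $c=1$, and we only need one $\G$-tree with $n-r$ vertices. If $E$ were not good, then $F=E$ would fall under one of Cases I--IV, giving $0=\mu\geq c$. So $E$ is good, and $E\notin\Delta$ by Step I.\hfill$\square$

\medskip
We close with the limits of Theorem~\ref{first}. As noted in~\cite{AH} for spanning trees, edge-connectivity $3$ is not enough: a cubic graph with $n>4r+4$ has too few edges for two disjoint trees with $n-r$ vertices. The obstruction at edge-connectivity $4$ is less immediate.

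\begin{pro}\label{sharp}
There are arbitrarily large graphs $G$ with $\chi(\T_{G,n-r})<\cut_{r+1}(G)$ in each of the following situations:
\begin{enumerate}
\item[{\rm (a)}] $\lambda(G)=4$ and $r\geq2$ is any fixed integer;
\item[{\rm (b)}] $\lambda(G)\geq\ell$ and $r=n/3$, where $\ell\geq 1$ is any fixed integer.
\end{enumerate}
\end{pro}
\begin{proof}
(a) Morgenstern~\cite{Mor} constructed $4$-regular graphs of arbitrarily large girth whose second eigenvalue is at most $2\sqrt3$. In such a graph, $\partial(X)\geq(2-\sqrt3)|X|\geq|X|/4$ whenever $|X|\leq n/2$. Take one of girth greater than $8r+16$. A nonempty set $X$ with $|X|\leq8r+16$ induces a forest, so $\partial(X)\geq2|X|+2$. It follows that $\lambda(G)=4$ and $\cut_{r+1}(G)\geq2r+4$.

Let $S$ be the vertex set of a path with $r$ vertices. Then $\partial(S)=2r+2$, and $G-S$ has $2n-3r-1<2(n-r-1)$ edges. A tree with $n-r$ vertices that uses no edge leaving $S$ is a spanning tree of $G-S$, and any two such trees share an edge. They can all receive one color, so $\chi(\T_{G,n-r})\leq2r+3$.

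(b) Let $r>3\ell+1$. Take three disjoint copies of $K_r$ and join each two by $\ell$ edges. This graph is $\ell$-edge-connected. Every tree with $2r$ vertices uses a joining edge, so $\chi(\T_{G,n-r})\leq3\ell$. A cut with more than $r$ vertices on each side splits a clique, so $\cut_{r+1}(G)\geq r-1>3\ell$.
\end{proof}

Hence, for fixed $r$ and large $n$, the least edge-connectivity that forces equality in (\ref{upper}) is $4$ if $r\leq1$, and $5$ if $r\geq2$.

It remains open whether equality holds for all $5$-edge-connected graphs in the whole range $r<n/3$. For edge-connectivity $6$ it would suffice to extend Lemma~\ref{balanced} to that range. For edge-connectivity $5$ a further idea is needed, because the inequality of Lemma~\ref{balanced} fails for $G=K_{5,5}$ and $r=3$. In that case $\cut_4(G)=12$, while Lemmas~\ref{criterion} and~\ref{main} give only $\chi(\T_{G,7})\geq11$.

\end{document}
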